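\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\rk{\operatorname{rk}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Cliff{\operatorname{Cliff}}
\newcommand\gon{\operatorname{gon}}
\newcommand\ch{\operatorname{ch}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[A Castelnuovo bound for vector bundles]
{A Castelnuovo bound for vector bundles\\ and Mercat's conjecture on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Castelnuovo's refinement of Clifford's theorem to all ranks: on any smooth complex curve of genus $g\geq 4$ which is not a double cover, a semistable bundle of rank $r$ and degree $0\leq d\leq r(g-1)$ has at most $(d+4r)/3$ independent sections.

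As a consequence, on every curve of Clifford index $c$, the inequality conjectured by Mercat holds in all ranks for slopes between $3c+2$ and $g-1$. When $2g\geq 5c+7$ we lower the threshold to $2c+1$.

The proofs filter a bundle by pieces whose sections are controlled by a pair of test bundles. The same filtration gives Mercat's conjecture, in all ranks, for every curve of genus $g>(k-1)^2$ with a primitive map of degree $k$ to $\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq4$. Clifford's theorem extends to semistable bundles \cite[Theorem 2.1]{BGN}: if $E$ has rank $r$, degree $d$ and slope $0\leq\mu(E)\leq 2g-2$, then $h^0(E)\leq \frac d2+r$. For line bundles of degree at most $g-1$, Castelnuovo's theory replaces the coefficient $\frac12$ by $\frac13$ unless $C$ is a double cover. In arbitrary rank, the general refinements of Re \cite{Re} and Mercat \cite{Mer} improve the constant term, while better coefficients have been obtained by placing $C$ on a particular surface. In this paper, we show that Castelnuovo's dichotomy holds in every rank and on every curve.

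\begin{Thm}\label{thm.main}
Let $E$ be a semistable bundle on $C$ of rank $r$ and degree $d$, with $0\leq \mu(E)\leq g-1$. Then either
\begin{equation}\label{castelnuovo}
h^0(E)\ \leq\ \frac{d+4r}{3}\,,
\end{equation}
or $C$ is a double cover of a curve of genus $\gamma$ with $6\gamma+2<\mu(E)$, and
\begin{equation}\label{double}
h^0(E)\ \leq\ \frac d2+r(1-\gamma).
\end{equation}
\end{Thm}

Both bounds are attained in every rank. Equality holds in \eqref{castelnuovo} for $\cO_C(1)^{\oplus r}$ on a plane quintic, and in \eqref{double} for pullbacks of semistable bundles. On a trigonal curve of any genus, the direct sum of $r$ copies of a power of the trigonal bundle has at least $\frac d3+r$ sections. Theorem \ref{thm.main} also shows that the invariant $\mathrm{BN}_C$ of \cite{FKLR}, which measures $h^0/\rk$ for stable bundles of slope near $g-1$, is at most $\frac{g+3}{3}$ whenever $C$ is not a double cover.

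\subsection*{Clifford indices}
For a bundle $E$ of rank $r$, put $\Cliff(E)\coloneqq\mu(E)+2-\frac2r h^0(E)$. Following \cite{LN}, let $\Cliff_r(C)$ be the minimum of $\Cliff(E)$ over semistable bundles of rank $r$ with $\mu(E)\leq g-1$ and $h^0(E)\geq2r$. We write $c=\Cliff_1(C)$ for the classical Clifford index. Mercat's conjecture \cite{Mer}, in its usual form, is the statement
\[
{\bf M}_r(C)\colon\quad \Cliff_r(C)=c .
\]
Direct sums of line bundles give $\Cliff_r(C)\leq c$, so its content is the inequality $\Cliff(E)\geq c$. Feyzbakhsh \cite{Fey} showed that this inequality fails in every rank $r\geq3$ for hyperplane sections of general K3 surfaces of large genus. Our second result bounds the slope of any counterexample, on any curve, in terms of $c$ alone.

\begin{Thm}\label{thm.mercat}
Let $E$ be a semistable bundle of any rank on $C$, of slope $0\leq\mu\leq g-1$.
\begin{enumerate}
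\item[(a)] We have $\Cliff(E)\geq\min\left\{c,\ \frac{\mu-2}{3}\right\}$. In particular, $\Cliff(E)\geq c$ if $\mu\geq3c+2$.
\item[(b)] If $2g\geq5c+7$, then $\Cliff(E)\geq\min\left\{c,\ \frac{\mu-1}{2}\right\}$. In particular, $\Cliff(E)\geq c$ if $\mu\geq2c+1$.
\end{enumerate}
\end{Thm}

No threshold of the form $(2-\epsilon)c+O(1)$ works for all curves, see Example \ref{ex.slope}. We do not know whether the hypothesis on the genus in (b) can be removed. When it fails, we obtain only the bound in (a).

\subsection*{Curves of large genus}
A finite map $C\to\PP^1$ is \emph{primitive} if it is not a composition of two maps of degree greater than one. Maps of prime degree and simply branched maps are primitive. When the genus is large compared with the degree of such a map, the remaining slopes can be handled as well.

\begin{Thm}\label{thm.primitive}
Suppose that $C$ has a primitive map of degree $k$ to $\PP^1$ and $g>(k-1)^2$. Then ${\bf M}_r(C)$ holds for all $r$. In particular, Mercat's conjecture holds in all ranks for every curve of prime gonality $p$ and genus $g>(p-1)^2$.
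\end{Thm}

Primitivity cannot be dropped, and the bound on the genus has to be quadratic in $k$, see Examples \ref{ex.quadratic} and \ref{ex.cover}.

\subsection*{Method of the proof of Theorem \ref{thm.main}}
Fix two bundles $T$ and $G$. After discarding a subbundle with no maps to $G$ and a quotient with no maps from $T$, any bundle can be filtered by pieces $F$ for which the composition
\[
\Hom(T,F)\times\Hom(F,G)\to\Hom(T,G)
\]
has no zero divisors. For such a piece, Hopf's lemma bounds both spaces on the left independently of the rank of $F$.

We take $T=\cO_C$ and $G=K_C\otimes M$, where $M$ is the kernel bundle of a general net of degree $g+3$. The bound from Hopf's lemma then gives \eqref{castelnuovo} for all pieces of rank at least three. Pieces of rank one and two are treated by dimension counts, and the two discarded bundles by the semistability of $E$. For Theorems \ref{thm.mercat}(b) and \ref{thm.primitive} we take instead $T=A$ and $G=K_C\otimes A^{-1}$ for a pencil $A$.

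\subsection*{Related work}
Re \cite{Re} proved $\Cliff(E)\geq1$ on non-hyperelliptic curves, and Mercat \cite{Mer} proved $\Cliff(E)\geq2$ when $c\geq2$, in both cases away from the smallest slopes. These results lead to ${\bf M}_r(C)$ for $c\leq2$ \cite{LN}. Feyzbakhsh and Li \cite{FL} used wall-crossing to prove ${\bf M}_r(C)$ for smooth plane curves. For curves generating the Picard group of a K3 surface, and hence for general curves, they found a quadratic bound on $h^0(E)$ which is stronger than \eqref{castelnuovo}. For bounds on curves in other surfaces and their role in constructing stability conditions, see \cite{FKLR}.

In rank two, the conjecture holds for general curves \cite{BF} and for all $k$-gonal curves with $g>2(k-1)(k-2)$ \cite{FO}. Counterexamples in various ranks appear in \cite{FO,Sen,Fey}. Newstead's survey \cite[Section 3]{New} lists the determination of the curves satisfying the conjecture, and of the best upper bound for $h^0/\rk$, among the open problems of the subject.

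Lemma \ref{lem.AGH} below is a form of the theorem of Accola, Griffiths and Harris \cite{Har}. The idea of applying the linear Kneser theorem of \cite{HLX} to splitting types of primitive covers comes from Vemulapalli's work on scrollar invariants \cite{Vem}.

\section{Filtrations defined by two test bundles}\label{sec.filtration}

This section sets up the filtration used in all three theorems. Subbundles are saturated subsheaves, and $\hom$ denotes the dimension of $\Hom$. We write $K=K_C$ and $F^\dagger\coloneqq K\otimes F^*$, so that $h^1(F)=h^0(F^\dagger)$. Riemann--Roch gives
\[
\Cliff(F)=g+1-\frac{h^0(F)+h^1(F)}{\rk F}\,.
\]
Thus every line bundle $L$ with $h^0(L),h^1(L)\geq2$ has $\Cliff(L)\geq c$. By \cite{CM}, the gonality satisfies
\begin{equation}\label{gonality}
c+2\leq\gon(C)\leq c+3 .
\end{equation}

Fix vector bundles $T$ and $G$ on $C$. Let $\cT(T)$ be the class of bundles all of whose non-zero quotient bundles receive a non-zero map from $T$. Let $\cF(G)$ be the class of bundles all of whose non-zero subbundles admit a non-zero map to $G$.

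\begin{Lem}\label{lem.torsion}
The class $\cT(T)$ is closed under quotient bundles and extensions, and $\cF(G)$ is closed under subbundles and extensions. Every bundle $F$ has subbundles $F_T$ and $F^G$ such that
\[
F_T\in\cT(T),\quad \Hom(T,F/F_T)=0,\qquad \Hom(F^G,G)=0,\quad F/F^G\in\cF(G).
\]
\end{Lem}
\begin{proof}
Since $F\in\cF(G)$ if and only if $F^*\in\cT(G^*)$, it is enough to treat $\cT(T)$. Closure under quotients is clear. Suppose $F'$ and $F/F'$ lie in $\cT(T)$, and let $F''$ be a non-zero quotient bundle of $F$. Either the image of $F'$ in $F''$ is a non-zero quotient bundle of $F'$, or $F''$ is a quotient of $F/F'$. In both cases $\Hom(T,F'')\neq0$.

Let $F_T\subset F$ be a subbundle of maximal rank in $\cT(T)$. The saturation of the image of any map $T\to F/F_T$ lies in $\cT(T)$, and hence so does its preimage in $F$. So every such map is zero.
\end{proof}

Given a bundle $E$, put $E_2=E_T$ and $E_1=(E_2)^G$. Then $E_1\subset E_2\subset E$ and
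\begin{equation}\label{three-step}
\Hom(E_1,G)=0,\qquad E_2/E_1\in\cT(T)\cap\cF(G),\qquad\Hom(T,E/E_2)=0.
\end{equation}
We now break up the middle factor.

\begin{Def}
A bundle $F$ is \emph{null} for $(T,G)$ if $\Hom(T,F)=\Hom(F,G)=0$. It is \emph{elementary} for $(T,G)$ if both spaces are non-zero and $y\circ v\neq0$ for all non-zero $v\colon T\to F$ and $y\colon F\to G$.
\end{Def}

Hopf's lemma \cite[Chapter III, \S1]{ACGH} says that a bilinear map $U\times V\to W$ of non-zero complex vector spaces without zero divisors has $\dim U+\dim V\leq\dim W+1$. So an elementary bundle of any rank satisfies
\begin{equation}\label{hopf}
\hom(T,F)+\hom(F,G)\leq\hom(T,G)+1 .
\end{equation}

\begin{Prop}\label{prop.filtration}
Every $F\in\cT(T)\cap\cF(G)$ has a filtration by subbundles whose factors are null or elementary.
\end{Prop}
\begin{proof}
We use induction on the rank. If $F$ is non-zero and not elementary, there are non-zero maps $v\colon T\to F$ and $y\colon F\to G$ with $y\circ v=0$. Let $P\in\cT(T)$ be the saturation of the image of $v$. Define subbundles $P\subset N'\subset N\subset F$ by
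\[
N/P=(F/P)^G,\qquad N'/P=(N/P)_T .
\]
The map $y$ factors through $F/P$, so $N\neq F$. By Lemma \ref{lem.torsion}, both $N'$ and $F/N$ lie in $\cT(T)\cap\cF(G)$. They have smaller rank than $F$, so the induction hypothesis applies to them. Finally, $\Hom(T,N/N')=0$ and $\Hom(N/N',G)\subset\Hom(N/P,G)=0$, so $N/N'$ is null.
\end{proof}

\section{Castelnuovo's bound in arbitrary rank}\label{sec.castelnuovo}

In this section, we establish Theorem \ref{thm.main}. Double covers of curves of small genus are dealt with first, by pushing forward.

\begin{Prop}\label{prop.double}
Let $f\colon C\to Y$ be a double cover of a curve of genus $\gamma\leq g/4$, and let $E$ be semistable of rank $r$ and slope $0\leq\mu\leq g-1$. Then
\[
\frac{h^0(E)}{r}\leq\Lambda\coloneqq\max\left\{\frac{\mu+4}{3}\,,\ \frac\mu2+1-\gamma\right\}.
\]
\end{Prop}
\begin{proof}
Put $x=\mu/2$ and $b=g+1-2\gamma$, so that $\deg K_{C/Y}=2b$. Since $g\geq4\gamma$, we have $0\leq x\leq b-\frac32$. By Riemann--Roch, $f_*E$ has rank $2r$ and slope $x-\frac b2$. Pullbacks of semistable bundles are semistable, and
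\[
\Hom(F,f_*E)=\Hom(f^*F,E),\qquad\Hom(f_*E,F)=\Hom(E,f^*F\otimes K_{C/Y}).
\]
Hence the Harder--Narasimhan slopes of $f_*E$ lie in $[x-b,x]$.

Consider the affine function $\ell(y)=\Lambda(y-x+b)/b$. The concave function $(2x+4)(b-x)$ of $x$ is at least $3b$ at $x=0$ and at $x=b-\frac32$, so $\ell(0)\geq1$. Also $\ell(x)=\Lambda\geq\max\{\frac x2+1,\,x+1-\gamma\}$. Therefore
\[
\ell(y)\geq\max\left\{\tfrac y2+1,\ y+1-\gamma\right\}\ \text{ on }[0,x],\qquad \ell(y)\geq0\ \text{ on }[x-b,0].
\]
Clifford's theorem and Riemann--Roch on $Y$ now give $h^0(F)\leq\rk(F)\,\ell(\mu(F))$ for each Harder--Narasimhan factor $F$ of $f_*E$. Summing, we get $h^0(E)\leq 2r\,\ell(x-\frac b2)=r\Lambda$.
\end{proof}

Until the proof of Theorem \ref{thm.main}, we assume that
\begin{equation}\label{assumption}
\text{$C$ is not a double cover of a curve of genus at most $g/4$.}
\end{equation}
The failure of \eqref{castelnuovo} is measured by
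\[
a(F)\coloneqq3h^0(F)-\deg F-4\rk F\ =\ 2h^0(F)+h^1(F)-(g+3)\rk F,
\]
which is subadditive in short exact sequences. Let $W(e,n)\subset\Pic^e(C)$ be the locally closed set of globally generated line bundles with $h^0=n$. We include a proof of the next lemma because we need it for linear series which are not birational.

\begin{Lem}\label{lem.AGH}
If $e\leq g-1$ and $n\geq2$, every irreducible component of $W(e,n)$ has dimension at most $e+4-3n$. In particular, $a(L)\leq0$ for every effective line bundle $L$ of degree at most $g-1$.
\end{Lem}
\begin{proof}
Take $N\in W(e,n)$.

\textbf{Case i.} Suppose that $n=2$ or that $|N|$ is birational. Let $D$ be a general effective divisor of degree $n-2$. By the general position theorem, $|N(-D)|$ is a base point free pencil. So the multiplication map $H^0(N(-D))\otimes H^0(N^\dagger)\to H^0(K(-D))$ has kernel of dimension $h^1(N^2(-D))=h^1(N^2)$. Moreover $H^0(N)\otimes H^0(N^\dagger)$ maps onto $H^0(K|_D)$, since $N^\dagger$ is effective and $D$ is general. Thus the Petri map of $N$ has rank at least
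\[
2h^1(N)-h^1(N^2)+n-2=g+3n-3-h^0(N^2).
\]
The tangent space to $W^{n-1}_e(C)$ at $N$ is the annihilator of the image of the Petri map. Using Clifford's theorem for $N^2$, we obtain
\begin{equation}\label{tangent}
\dim_NW(e,n)\leq h^0(N^2)+3-3n\leq e+4-3n .
\end{equation}

\textbf{Case ii.} Otherwise $n\geq3$ and $N=f^*N_0$, where $f\colon C\to Y$ has degree $m\geq2$ and $N_0$ has degree $e_0=e/m$ and $h^0(N_0)=n$.

If $Y=\PP^1$, then $m\geq3$ by \eqref{assumption}, and $e=m(n-1)$, so $e+4-3n>0$. The bundle $B=f^*\cO(1)$ has $h^0(B)=2$ and $h^0(B^2)=3$, because $h^0(B^{n-1})=n$. By \eqref{tangent} it is an isolated point of $W(m,2)$. Hence only finitely many $N$ arise in this way.

If $g(Y)\geq1$, then $N$ lies in $f^*W^{n-1}_{e_0}(Y)$, which has dimension at most $e_0-n+1$. This is at most $e+4-3n$ provided $2n\leq(m-1)e_0+3$. For $m\geq3$ this follows from $n\leq e_0$. For $m=2$, assumption \eqref{assumption} gives $e_0<2g(Y)$, and so $2n\leq e_0+2$ by Clifford's theorem. Up to isomorphism there are countably many such maps $f$, since $f$ is determined by the kernel of $J(C)\to J(Y)$ and $J(C)$ has countably many algebraic subgroups.

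A component of dimension greater than $e+4-3n$ contains no point of Case i. So it would be a countable union of subvarieties of smaller dimension, which is impossible. The last claim is trivial if $h^0(L)=1$, and otherwise follows by considering the moving part of $|L|$.
\end{proof}

We now choose the test bundle $G$. Let $\mathcal N$ be the variety of pairs $(Q,s)$, where $Q$ is a non-special line bundle of degree $g+3$ and $s=(s_1,s_2,s_3)$ is a triple of linearly independent sections without common zeros, taken up to a scalar. Since $h^0(Q)=4$ and a general $Q$ is globally generated, $\mathcal N$ is irreducible of dimension $g+11$ and dominates $\Pic^{g+3}(C)$. Define $M$ and $G$ by
\begin{equation}\label{def-M}
0\to M\to\cO_C^{\oplus3}\xrightarrow{\ s\ }Q\to0,\qquad G\coloneqq K\otimes M .
\end{equation}
A base point free pencil inside the net gives an exact sequence $0\to Q^\dagger\to G\to K\to0$. Hence
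\begin{equation}\label{G-facts}
h^0(G)\leq g\qquad\text{and}\qquad\Hom(Q,G)=0 .
\end{equation}
If $\Hom(Q,F)=0$, then $F^\dagger\otimes Q$ has no $H^1$. Tensoring \eqref{def-M} by $F^\dagger$ gives $3h^1(F)\leq\hom(F,G)+\chi(F^\dagger\otimes Q)$, that is,
\begin{equation}\label{net}
h^0(F)+2h^1(F)\leq(g+3)\rk F+\hom(F,G)\qquad\text{whenever }\Hom(Q,F)=0 .
\end{equation}
The next two lemmas control bundles of rank one and two which map to $G$.

\begin{Lem}\label{lem.rank-one}
For general $(Q,s)\in\mathcal N$, every effective line bundle $L$ with $\Hom(L,G)\neq0$ satisfies $a(L)\leq0$.
\end{Lem}
\begin{proof}
Put $\eta=Q^2\otimes K^{-1}$. It is a general line bundle of degree $8$.

\textbf{Step 1.} We claim that if $N$ is a quotient line bundle of $M^*$ of degree $e\leq g-1$, then $N\otimes\eta^{-1}$ is effective. Such a quotient is given by sections $t=(t_1,t_2,t_3)$ generating $N$ with $\sum s_it_i=0$. As the $s_i$ are independent, $N$ is non-trivial, so $N\in W(e,n)$ for some $n\geq2$. By Lemma \ref{lem.AGH}, the pairs $(N,t)$ with given $e$ and $n$, and with $t$ taken up to a scalar, form a family of dimension at most
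\[
(e+4-3n)+(3n-1)=e+3 .
\]
Fix $(N,t)$ and let $M_t$ be the kernel of $t\colon\cO_C^{\oplus3}\to N$. A point $(Q,s)\in\mathcal N$ with $\sum s_it_i=0$ is determined by the line subbundle $Q^{-1}\subset M_t$, whose quotient is $Q\otimes N^{-1}$. The tangent space to the Quot scheme of $M_t$ at this point is $H^0(Q^2\otimes N^{-1})$. If $N\otimes\eta^{-1}$ is not effective, then $Q^2\otimes N^{-1}$ is non-special, and this space has dimension $g+7-e$. So the points of $\mathcal N$ at which the claim fails lie in finitely many subvarieties of dimension at most $g+10$.

\textbf{Step 2.} For $e\leq g-1$ and $n\geq 2$, the line bundles $N(-D)$, with $N\in W(e,n)$ and $D$ effective of degree $e-8$, form a family of dimension at most $2e-4-3n$. Since $\eta$ is general, we get
\begin{equation}\label{eta}
3n\leq2e-g-4\qquad\text{if $N\in W(e,n)$ and $N\otimes\eta^{-1}$ is effective.}
\end{equation}

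\textbf{Step 3.} By Lemma \ref{lem.AGH} we may assume $\deg L\geq g$. A non-zero map $L\to G$ gives a non-zero map $M^*\to L^\dagger$. Its image is globally generated, so it lies in the subsheaf $N\subset L^\dagger$ generated by all global sections. Thus $N\in W(e,n)$ with $n=h^1(L)\geq 2$ and $e\leq\deg L^\dagger\leq g-2$, and $N\otimes\eta^{-1}$ is effective by Step 1. Riemann--Roch and \eqref{eta} give
\[
a(L)=3n-2\deg L^\dagger+g-5<0 .\qedhere
\]
\end{proof}

From now on $(Q,s)$ is fixed as in Lemma \ref{lem.rank-one}.

\begin{Lem}\label{lem.rank-two}
Let $P$ be a bundle of rank two. Suppose that $\Hom(M^*,P)\neq0$ and that all its non-zero elements are injective. Then $3h^0(P)\leq2\deg P-2g+6$.
\end{Lem}
\begin{proof}
Choose an injection $\phi_0\colon M^*\to P$. Its cokernel has length $l=\deg P-g-3$. The Quot scheme $\mathcal Q$ of subsheaves $P'\subset P$ of colength $l$ is smooth of dimension $2l$. The locus
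\[
\Sigma=\big\{(P',w_1,w_2,w_3)\in\mathcal Q\times H^0(P)^{\oplus3}\ \colon\ w_i\in H^0(P')\big\}
\]
is the zero set of a section of a bundle of rank $3l$. So each of its components has dimension at least $3h^0(P)-l$. Let $\Sigma^\circ$ be the open subset on which the $w_i$ generate $P'$ and $\det P'$ is non-special. The composition $\cO_C^{\oplus3}\to M^*\xrightarrow{\phi_0}P$ defines a point $p_0\in\Sigma^\circ$.

Send a point of $\Sigma^\circ$ to the divisor $D$ of the map $\det P'\to\det P$, together with the triple
\[
(w_2\wedge w_3,\ w_3\wedge w_1,\ w_1\wedge w_2)\in H^0\big((\det P)(-D)\big)^{\oplus3}.
\]
This is a morphism to a vector bundle of rank $12$ over an open subset of the symmetric product $C^{(l)}$. We claim that its fibre through $p_0$ is finite. At $p_0$ the triple is $(\det\phi_0)\cdot s$. The identity
\[
(w_2\wedge w_3)\,w_1+(w_3\wedge w_1)\,w_2+(w_1\wedge w_2)\,w_3=0
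\]
shows that every point of this fibre satisfies $\sum s_iw_i=0$. It therefore comes from a map $\phi\colon M^*\to P$, and $\det\phi=\det\phi_0$. By assumption, the homogeneous quadratic map
\[
\det\colon\Hom(M^*,P)\to\Hom(Q,\det P)
\]
vanishes only at the origin. So it is finite, which proves the claim. Comparing dimensions at $p_0$ gives $3h^0(P)-l\leq l+12$, as required.
\end{proof}

\begin{Prop}\label{prop.pieces}
If $F$ is null or elementary for $(\cO_C,G)$, then $a(F)\leq0$.
\end{Prop}
\begin{proof}
Let $r=\rk F$. If $F$ is null, then $h^0(F)=0$, so $\Hom(Q,F)=0$ and the claim follows from \eqref{net}.

Suppose $F$ is elementary. Every non-zero map $F\to G$ is then injective on global sections. As $Q$ is effective, \eqref{G-facts} gives $h^0(F)\leq g$ and $\Hom(Q,F)=0$. By \eqref{hopf} we have $h^0(F)+\hom(F,G)\leq g+1$. Adding this to \eqref{net} yields $2h^0(F)+2h^1(F)\leq(g+3)r+g+1$, and hence
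\begin{equation}\label{a-bound}
a(F)\leq h^0(F)-\frac{(g+3)r-g-1}{2}\,.
\end{equation}
For $r\geq3$ the right hand side is negative. For $r=1$ we apply Lemma \ref{lem.rank-one}.

Let $r=2$. If some map $F\to G$ has a line bundle $L$ as its image, then $0<h^0(F)\leq h^0(L)$. Lemma \ref{lem.rank-one} gives $2h^0(L)\leq g+3$, and so $a(F)<0$ by \eqref{a-bound}. Otherwise, all non-zero elements of $\Hom(F,G)=\Hom(M^*,F^\dagger)$ have rank two. Then Riemann--Roch and Lemma \ref{lem.rank-two} give
\[
a(F)=3h^0(F^\dagger)-2\deg F^\dagger+2g-10<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The right hand side of \eqref{double} exceeds that of \eqref{castelnuovo} exactly when $\mu(E)>6\gamma+2$. So if \eqref{assumption} fails, the theorem follows from Proposition \ref{prop.double}.

Assume \eqref{assumption}, and take the filtration \eqref{three-step} of $E$ for $(\cO_C,G)$. By Propositions \ref{prop.filtration} and \ref{prop.pieces}, we have $a(E_2/E_1)\leq0$. The quotient $E/E_2$ has no sections, and its degree is non-negative by semistability, so $a(E/E_2)\leq0$. Since $\mu(E)\leq g-1$, semistability also gives $\Hom(Q,E_1)=0$ and $h^0(E_1)\leq h^1(E_1)$. Thus \eqref{net} implies
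\[
2h^0(E_1)+h^1(E_1)\leq h^0(E_1)+2h^1(E_1)\leq(g+3)\rk E_1,
\]
that is, $a(E_1)\leq0$. By subadditivity $a(E)\leq0$, which is \eqref{castelnuovo}.
\end{proof}

\section{Clifford indices of bundles of large slope}\label{sec.mercat}

In this section, we use a pencil as the test bundle in order to prove Theorem \ref{thm.mercat}. Let $\pi\colon C\to\PP^1$ be a map of degree $k$ such that
\begin{equation}\label{genus}
2g\geq2k+3c,
\end{equation}
and let $A=\pi^*\cO(1)$. For any bundle $F$, the sequence $0\to A^{-1}\to\cO_C^{\oplus2}\to A\to0$ gives
\begin{equation}\label{convex}
2h^0(F)\leq h^0(F\otimes A^{-1})+h^0(F\otimes A).
\end{equation}
By Riemann--Roch and Serre duality, this is equivalent to
\begin{equation}\label{pencil}
h^0(F)+h^1(F)\leq k\rk F+\hom(A,F)+\hom(F,A^\dagger).
\end{equation}
A \emph{linear form of gradient} $\alpha$ is a function $\ell(F)=\alpha\deg F+\beta\rk F$. The inequality $\Cliff(F)\geq c$ reads $h^0(F)\leq\ell_0(F)$, where
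\[
\ell_0(F)\coloneqq\tfrac12\big(\deg F+(2-c)\rk F\big).
\]

\begin{Lem}\label{lem.middle}
Every $F\in\cT(A)\cap\cF(A^\dagger)$ satisfies $h^0(F)\leq\ell_0(F)$.
\end{Lem}
\begin{proof}
By Proposition \ref{prop.filtration}, we may instead assume that $F$ is null or elementary for $(A,A^\dagger)$. Let $r=\rk F$. We must show $h^0(F)+h^1(F)\leq(g+1-c)r$. Note that $g\geq k+c$ by \eqref{genus}, so the null case follows from \eqref{pencil}. An elementary line bundle has $h^0,h^1\geq2$, so its Clifford index is at least $c$.

Suppose $F$ is elementary with $r\geq2$, and put $z=\hom(A,A^\dagger)=h^1(A^2)$. If $z\geq2$, then $c\leq\Cliff(A^2)=2g-2k-2z$, and \eqref{genus} gives $z\leq2(g-k-c)$. So for any value of $z$ we have $z+1\leq2(g+1-k-c)$. By \eqref{hopf} and \eqref{pencil},
\[
h^0(F)+h^1(F)\leq kr+z+1\leq(g+1-c)r .\qedhere
\]
\end{proof}

This reduces the study of all semistable bundles to that of bundles with no maps from $A$.

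\begin{Prop}\label{prop.reduction}
Let $\ell_1,\dots,\ell_m$ be linear forms of gradients $\frac12\geq\alpha_1\geq\dots\geq\alpha_m$. Suppose that every bundle $F$ with $\Hom(A,F)=0$ has subbundles $0=F_0\subset\dots\subset F_m=F$, not necessarily distinct, such that
\[
h^0(F)\leq\sum_{i=1}^m\ell_i(F_i/F_{i-1}).
\]
Then $h^0(E)\leq\max\{\ell_0(E),\ell_1(E),\dots,\ell_m(E)\}$ for every semistable $E$ of slope $\mu\leq g-1$.
\end{Prop}
\begin{proof}
The linear form $\ell_i^\dagger(F)\coloneqq\chi(F)+\ell_i(F^\dagger)$ has gradient $1-\alpha_i$. Take the filtration \eqref{three-step} of $E$ for $(A,A^\dagger)$. We apply the hypothesis to $E_1^\dagger$ and to $E/E_2$, and Lemma \ref{lem.middle} to $E_2/E_1$. Since $h^0(E_1)=\chi(E_1)+h^0(E_1^\dagger)$, this gives subbundles $0=P_0\subset\dots\subset P_{2m+1}=E$ with
\[
h^0(E)\leq\sum_j\lambda_j(P_j/P_{j-1}),\qquad(\lambda_1,\dots,\lambda_{2m+1})=(\ell_m^\dagger,\dots,\ell_1^\dagger,\ell_0,\ell_1,\dots,\ell_m).
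\]
The gradients $\delta_j$ of the $\lambda_j$ are non-increasing. Summation by parts rewrites the right hand side as
\[
\sum_{j=1}^{2m+1}\frac{\rk(P_j/P_{j-1})}{\rk E}\,\lambda_j(E)+\sum_{j=1}^{2m}(\delta_j-\delta_{j+1})(\deg P_j-\mu\rk P_j).
\]
The second sum is non-positive because $E$ is semistable, so $h^0(E)\leq\max_j\lambda_j(E)$. Finally, $\ell_i^\dagger(E)-\ell_i(E)=(1-2\alpha_i)\chi(E)\leq0$.
\end{proof}

\begin{Lem}\label{lem.low}
The hypothesis of Proposition \ref{prop.reduction} holds for
\[
\ell_1(F)=\tfrac13\big(\deg F+(2k+1-g)\rk F\big),\quad\ell_2(F)=\tfrac14\big(\deg F+(k+2-c)\rk F\big),\quad\ell_3=0 .
\]
\end{Lem}
\begin{proof}
Suppose $\Hom(A,F)=0$. Let $F_2$ be the saturation of the subsheaf generated by $H^0(F)$, so that $F_2\otimes A\in\cT(A)$. Lemma \ref{lem.torsion} provides a subbundle $F_1\subset F_2$ with
\[
\Hom(F_1\otimes A,A^\dagger)=0\qquad\text{and}\qquad(F_2/F_1)\otimes A\in\cT(A)\cap\cF(A^\dagger).
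\]
The first condition says $H^1(F_1\otimes A^2)=0$. Applying \eqref{convex} to $F_1$ and to $F_1\otimes A$, we find
\[
2h^0(F_1)\leq h^0(F_1\otimes A),\qquad2h^0(F_1\otimes A)\leq h^0(F_1)+\chi(F_1\otimes A^2).
\]
Thus $h^0(F_1\otimes A)\leq\frac23\chi(F_1\otimes A^2)=2\ell_1(F_1)$. By Lemma \ref{lem.middle}, we also have $h^0((F_2/F_1)\otimes A)\leq2\ell_2(F_2/F_1)$. Now \eqref{convex} for $F_2$ gives
\[
h^0(F)=h^0(F_2)\leq\tfrac12h^0(F_2\otimes A)\leq\ell_1(F_1)+\ell_2(F_2/F_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mercat}]
(a) Inequality \eqref{castelnuovo} says $\Cliff(E)\geq\frac{\mu-2}{3}$, and \eqref{double} says $\Cliff(E)\geq2\gamma$. A double cover of a curve of genus $\gamma$ has gonality at most $2\gamma+2$, so $c\leq2\gamma$ by \eqref{gonality}. The claim therefore follows from Theorem \ref{thm.main}.

(b) Take $k=\gon(C)\leq c+3$. Then \eqref{genus} holds. Proposition \ref{prop.reduction} and Lemma \ref{lem.low} give
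\[
\Cliff(E)\geq\min\left\{c,\ \frac{\mu+2g-4k+4}{3}\,,\ \frac{\mu+c+2-k}{2}\,,\ \mu+2\right\}.
\]
The last two terms are at least $\frac{\mu-1}{2}$. As $2g\geq5c+7$, the second term is at least $\frac13c+\frac23\cdot\frac{\mu-1}{2}$, which completes the proof.
\end{proof}

\section{Curves with a primitive pencil}\label{sec.primitive}

In this section, $\pi\colon C\to\PP^1$ is primitive of degree $k$, and $A=\pi^*\cO(1)$. Write $\mathbb K=\C(\PP^1)$ and $\mathbb L=\C(C)$. Primitivity means that there is no field strictly between them.

We use the theorem of Hou, Leung and Xiang \cite{HLX}: if $X$ and $Y$ are non-zero $\mathbb K$-subspaces of a finite separable extension of $\mathbb K$, then the span $XY$ of their products satisfies
\[
\dim XY\geq\dim X+\dim Y-\dim\mathbb H,
\]
where $\mathbb H$ is the intermediate field $\{u\colon uXY\subset XY\}$. Here and below, $\dim$ is taken over $\mathbb K$. The argument of Proposition \ref{prop.filtration} carries this to higher rank.

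\begin{Lem}\label{lem.kneser}
Let $Z\subsetneq\mathbb L$ be a $\mathbb K$-subspace of dimension $z$, and let $V$ be an $\mathbb L$-vector space of rank $r$. Let $X\subset V$ and $Y\subset V^*$ be $\mathbb K$-subspaces which span $V$ and $V^*$ over $\mathbb L$. If $y(x)\in Z$ for all $x\in X$ and $y\in Y$, then
\[
\dim X+\dim Y\leq(z+1)r .
\]
\end{Lem}
\begin{proof}
For $r=1$ this is the theorem above, because $XY\neq\mathbb L$ forces $\mathbb H=\mathbb K$. Let $r\geq2$. If the pairing $X\times Y\to Z$ has no zero divisors, then $\dim X+\dim Y\leq2z$ and we are done.

Otherwise, there is a non-zero $x\in X$ such that $Y'=\{y\in Y\colon y(x)=0\}$ is non-zero. Let $N\subsetneq V$ be the annihilator of $Y'$, and let $N'$ be the $\mathbb L$-span of $X\cap N$. Since $x\in N'\subset N$, the kernel of the restriction $Y\to(N')^*$ is exactly $Y'$. The induction hypothesis applies to $(X\cap N,\,Y/Y')$ on $N'$ and to $(X/(X\cap N),\,Y')$ on $V/N$. Adding the two inequalities proves the claim.
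\end{proof}

\begin{Prop}\label{prop.primitive}
Assume $g\geq(k-1)^2$. If $F$ is generically generated by its sections and $\Hom(A,F)=0$, then
\[
h^0(F)\leq\rk F+\frac{\deg F}{k}\,.
\]
\end{Prop}
\begin{proof}
Let $\Gamma$ be a fibre of $\pi$. For a bundle $P$ and $n\geq0$, let $V_n(P)$ be the $\mathbb K$-span of $H^0(P(-n\Gamma))$ in the generic fibre of $P$. Its dimension is the number of summands of degree at least $n$ in the splitting of $\pi_*P$. Hence $\sum_{n\geq0}\dim V_n(P)=h^0(P)$. Put
\[
r=\rk F,\qquad X=V_0(F),\qquad Y_n=V_n(F^\dagger),\qquad z_n=\dim V_n(K).
\]
Then $\sum z_n=g$, and $z_n\leq k-1$ because $H^1(\pi_*K)\neq0$. Our assumptions say that $\dim X=h^0(F)$ and that $X$ spans the generic fibre $V$ of $F$ over $\mathbb L$. We identify the generic fibre of $K$ with $\mathbb L$. The pairing $F\otimes F^\dagger\to K$ sends $X\times Y_n$ to $V_n(K)$.

Let $W_n\subset V$ be the annihilator of $Y_n$, and let $w_n$ be its rank over $\mathbb L$. The sequence $w_n$ is non-decreasing. Lemma \ref{lem.kneser} for $V/W_n$, together with $\dim(X\cap W_n)\leq kw_n$, gives
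\begin{equation}\label{small-n}
h^0(F)+\dim Y_n\leq(z_n+1)r+(k-1-z_n)w_n .
\end{equation}
Evaluating $Y_n$ on a basis of $V/W_n$ taken from $X$ gives
\begin{equation}\label{large-n}
\dim Y_n\leq z_nr-z_nw_n .
\end{equation}
We sum \eqref{small-n} over $0\leq n\leq k-2$ and \eqref{large-n} over $n\geq k-1$. Replacing every $w_n$ by $w_{k-1}$ can only increase the right hand sides, so
\[
(k-1)h^0(F)+h^1(F)\leq(g+k-1)r+\big((k-1)^2-g\big)w_{k-1}\leq(g+k-1)r .
\]
By Riemann--Roch, this is the claimed inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.primitive}]
We have $c\leq k-2$ by \eqref{gonality}. Since $g\geq4$ and $g>(k-1)^2$, we get $2g\geq5k-6$, so \eqref{genus} holds. Given $F$ with $\Hom(A,F)=0$, apply Proposition \ref{prop.primitive} to the saturation of the subsheaf generated by $H^0(F)$. This verifies the hypothesis of Proposition \ref{prop.reduction} for $\ell_1=\frac1k\deg+\rk$ and $\ell_2=0$.

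Now let $E$ be semistable of rank $r$ with $\mu(E)\leq g-1$ and $h^0(E)\geq2r$. By Proposition \ref{prop.reduction}, either $\Cliff(E)\geq c$, or $\deg E\geq k(h^0(E)-r)$. In the second case
\[
\Cliff(E)\geq(k-2)\,\frac{h^0(E)-r}{r}\geq k-2\geq c .\qedhere
\]
\end{proof}

\section{Examples from K3 surfaces}\label{sec.examples}

We finish by testing Theorems \ref{thm.mercat} and \ref{thm.primitive} on restricted bundles, as in \cite{Sen,Fey}. Let $S$ be a K3 surface with $\Pic(S)=\mathbb ZH$. Take coprime integers $r\geq2$ and $m\geq1$, and an integer $s$ with $m^2H^2-2rs\geq-2$. By \cite[Theorem 8.1]{Yos} there is a slope-stable sheaf with Mukai vector $(r,mH,s)$. Its double dual $\mathcal E$ is a slope-stable bundle with
\[
h^0(\mathcal E)\geq r+s,\qquad\widetilde\Delta(\mathcal E)\coloneqq\frac{m^2}{r^2}-\frac{2\ch_2(\mathcal E)}{rH^2}\leq\frac{m^2H^2-2rs+2r^2}{r^2H^2}\,.
\]
By \cite[Proposition 4.6]{Fey}, the restriction $E$ of $\mathcal E$ to a smooth curve $C\in|nH|$ is semistable if
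\begin{equation}\label{restriction}
n\geq r(r-1)\widetilde\Delta(\mathcal E)+\frac{1}{r(r-1)}\,.
\end{equation}
When $m<r$, we have $H^0(\mathcal E(-C))=0$, so $h^0(E)\geq r+s$.

\begin{Ex}\label{ex.slope}
Fix $m$ and take $n=1$, $r=2m+1$ and $s=\lfloor m^2(g-1)/r\rfloor$. Here $H^2=2g-2$ and $c=\lfloor\frac{g-1}{2}\rfloor$. For $g\gg0$, condition \eqref{restriction} holds, $h^0(E)\geq2r$, and
\[
\mu(E)=\Big(1-\frac1r\Big)(g-1),\qquad\Cliff(E)\leq\Big(1-\frac1{r^2}\Big)\frac{g-1}{2}+\frac2r<c .
\]
So Mercat's inequality fails at a slope of at least $(2-\frac2r)c$.
\end{Ex}

\begin{Ex}\label{ex.quadratic}
Let $S$ be a quartic, and take $(r,m,s)=(3,2,3)$ and $n\geq4$. Then \eqref{restriction} holds, $h^0(E)\geq6$ and $\Cliff(E)\leq\frac{8n}{3}-2$. A smooth complete intersection of type $(4,n)$ has gonality at least $3n$ \cite[Exercise 4.12]{Laz}, so $c\geq3n-3$ and ${\bf M}_3(C)$ fails. A general projection $C\to\PP^1$ is simply branched of degree $k=4n$, and $g=\frac{k^2}{8}+1$. Thus the quadratic order of the genus bound in Theorem \ref{thm.primitive} is optimal.
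\end{Ex}

\begin{Ex}\label{ex.cover}
Let $Y\in|H|$ be smooth of genus $\gamma\geq16$. By \cite[Theorem 1.2]{Fey} and its proof, $Y$ carries a semistable bundle $E_0$ of rank $4$ and degree $2\gamma-2$ with $h^0(E_0)\geq8$. Let $f\colon C\to Y$ be a double cover with $g\gg0$. The Castelnuovo--Severi inequality gives $\gon(C)=2\gon(Y)\geq\gamma+2$, so $c\geq\gamma-1$. But $\Cliff(f^*E_0)\leq\gamma-3$. Hence ${\bf M}_4(C)$ fails for curves of fixed gonality and arbitrarily large genus, and primitivity is needed in Theorem \ref{thm.primitive}.
\end{Ex}

\end{document}
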